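\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Planar domains on which almost every eigenfunction has two nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct bounded planar domains with discrete, simple Neumann spectrum on which all eigenfunctions, outside a set of indices as sparse as we please, have exactly two nodal domains. The nodal counts of the remaining eigenfunctions grow as slowly as we please. Such a domain can be obtained from any Lipschitz domain with a straight piece of boundary by a change inside an arbitrarily small disc, and it fails to be Lipschitz at only one point. Thus no rate of growth of the nodal count holds for all planar domains, even along a subsequence. The main difficulty is that necks attached to the boundary cannot reach a closed nodal line in the interior. We get around it by using Runge approximation to make a combination of Green's functions positive on a dense tree, which drives every nodal line into a short boundary interval.
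\end{abstract}

\maketitle

\section{Introduction}

We study how few nodal domains the Neumann eigenfunctions of a planar domain can have. The question is whether a high position in the spectrum forces many nodal domains, either for most eigenfunctions or at some definite rate along a subsequence. We show that it does neither.

Let $\Omega\subset\R^2$ be a bounded domain for which $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$. The Neumann Laplacian, defined by the form $\int|\nabla u|^2$ on $H^1(\Omega)$, has eigenvalues $0=\lambda_1<\lambda_2\leq\cdots$ and real orthonormal eigenfunctions $u_1,u_2,\ldots$. The nodal domains of a function $u$ are the components of $\{u\neq0\}$, and $\nu(u)$ is their number. Courant's theorem gives $\nu(u_k)\leq k$, and orthogonality to the constants gives $\nu(u_k)\geq2$ for $k\geq2$.

The examples of Stern on the square \cite{BH} and of Lewy on the sphere \cite{Lewy} attain the lower bound infinitely often, but only along sparse sequences. It is an old problem, usually attributed to T.~Hoffmann-Ostenhof, whether $\limsup_k\nu(u_k)=\infty$ always holds; see \cite{JZ16,Zel18}. In two dimensions the existing theorems point towards growth. Jung and Zelditch \cite{JZ16} proved that $\nu(u_k)\to\infty$ along a sequence of density one for dispersing billiards, and Hezari \cite{Hez} extended this to all ergodic billiards with piecewise smooth boundary. Logarithmic and conditional polynomial rates are known on certain negatively curved surfaces \cite{Zel16,GRS}. At low energy, Beck, Canzani and Marzuola \cite{BCM} showed, under nondegeneracy assumptions, that the thin neck of a dumbbell forces at least $2\pi^{-1}\sqrt\lambda+2$ nodal domains at the limiting eigenvalue $\lambda$.

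In the other direction, Jung and Zelditch \cite{JZ20} found three-dimensional circle bundles on which almost all eigenfunctions have two nodal domains. Their argument uses the circle symmetry and has no planar counterpart. Our main result produces this behavior in the plane, with no symmetry, and also controls the exceptional eigenfunctions.

\begin{thm}\label{thm:main}
Let $\Omega_0$ be a bounded Lipschitz domain whose boundary contains a line segment, and let $B$ be a disc centered at an interior point of that segment. Let $g:\mathbb N\to(0,\infty)$ tend to infinity. Then there is a bounded domain $\Omega\supset\Omega_0$, with $\Omega\setminus\Omega_0\subset B$, such that
\begin{enumerate}
\item[i)] $\pa\Omega$ is locally Lipschitz except at one point, $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$, and every Neumann eigenvalue is simple;
\item[ii)] $\#\{j\leq k:\nu(u_j)\neq2\}\leq g(k)$ for all large $k$;
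\item[iii)] $\nu(u_k)\leq g(k)$ for all large $k$.
\end{enumerate}
\end{thm}

Since the spectrum is simple, no choice of eigenbasis is involved. The starting domain may be a square, a stadium or one of the dumbbells of \cite{BCM}. Taking $g(k)=\sqrt{\min\{h(k),k\}}$ gives the following.

\begin{cor}\label{cor:rate}
For every positive $h$ with $h(k)\to\infty$, there is a bounded planar domain with discrete, simple Neumann spectrum on which $\nu(u_k)=2$ for a set of $k$ of density one, and $\nu(u_k)=o(h(k))$ as $k\to\infty$.
\end{cor}

Any general theorem giving growth for most Neumann eigenfunctions, or a rate along a subsequence, must therefore use regularity at every boundary point. We know of no earlier example, in any dimension, of a Laplacian with discrete spectrum for which $\max_{j\leq k}\nu(u_j)$ was shown to grow more slowly than every power of $k$.

The basic step in the construction concerns one eigenfunction and involves only Lipschitz domains.

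\begin{thm}\label{thm:local}
Let $\Omega_0$ and $B$ be as in Theorem \ref{thm:main}, and let $\lambda,\delta>0$. Then there is a bounded Lipschitz domain $\Omega\supset\Omega_0$, with $\Omega\setminus\Omega_0\subset B$, which has a simple Neumann eigenvalue in $(\lambda-\delta,\lambda+\delta)$ whose eigenfunction has exactly two nodal domains.
\end{thm}

Here $\lambda$ may be arbitrarily large, so that $\Omega_0$ is many wavelengths across, and yet the nodal set is controlled throughout $\Omega_0$ from inside $B$.

The proofs start from a mechanism identified in \cite{BCM}: when an eigenfunction concentrates in a thin attachment, its first nonzero profile on the rest of the domain is a Neumann Green's function. With many attachments tuned to one frequency, the profile can be any combination of Green's functions with poles in a short interval $J$. We choose one that is positive on a dense tree. A closed nodal line then has no room to form, so every nodal line begins and ends on $J$, and short necks over $J$ join the nodal domains into two. This gives Theorem \ref{thm:local}. For Theorem \ref{thm:main}, we insert any number of further eigenvalues with the same nodal count just above this one, while keeping the next part of the spectrum under control, and repeat at higher frequencies.

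Several tools have earlier sources. Thin neck limits go back to Jimbo and Arrieta \cite{Jim,Arr}. Colin de Verdi\`ere \cite{CdV} and Hempel, Seco and Simon \cite{HSS} used rooms and passages to prescribe Neumann spectra, and our tuning by an intermediate value argument follows the latter. The duality proof of Runge's theorem is due to Lax \cite{Lax} and Malgrange, and Enciso and Peralta-Salas \cite{EPS} used Runge approximation to prescribe nodal sets. Joining nodal lines into a single curve is Stern's idea. Semicontinuity of nodal counts under local perturbations is studied in \cite{MMS}.

\subsection{Cycles, and the problem that remains}

The necks in our construction close up cycles, and this is what lowers the nodal count. The two-neck experiment in \cite{BCM} shows this effect at the third eigenfunction. The domains of Theorem \ref{thm:main} are infinitely connected, and we do not know whether simply connected examples exist.

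Theorem \ref{thm:main} stops short of making $\nu(u_k)$ bounded, so the qualitative question of Hoffmann-Ostenhof is not settled here. A very small attachment does not remove the closed nodal lines of an eigenfunction that is already present. We make such eigenfunctions rare by inserting new eigenvalues in large clusters. For the same reason, our bounds are in terms of the index $k$ and not of $\lambda_k$.

\subsection{Outline of the paper}

Section \ref{sec:Green} constructs the combination of Green's functions. In Section \ref{sec:approx} we define the attachments and state how they affect eigenvalues and eigenfunctions. Section \ref{sec:count} counts nodal domains and proves the two theorems. The estimates stated in Section \ref{sec:approx} are proved in Section \ref{sec:thin}.

\section{Combinations of Green's functions}\label{sec:Green}

From now on $\Omega$ is a bounded Lipschitz domain, unless stated otherwise, and
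\[
Q_\lambda(f,\varphi)=\int(\nabla f\cdot\nabla\varphi-\lambda f\varphi),\qquad Q_\lambda(f)=Q_\lambda(f,f).
\]
A \emph{port} is a point of an open horizontal segment of $\pa\Omega$ that has $\Omega$ below it. Weak Neumann solutions of $(\Delta+\lambda)u=\psi\in L^2$ are continuous up to the boundary, and are locally bounded in terms of the $L^2$ norms of $u$ and $\psi$ \cite{Nit}. When $\psi=0$, even reflection shows that $u$ is analytic near each port. A solution that vanishes on an interval of ports has zero Cauchy data there, and so vanishes identically.

Let $\lambda>0$ not be an eigenvalue, and put $G=G_\lambda=(-\Delta-\lambda)^{-1}$. For a port $p$, the Green's function $G(\cdot,p)$ is determined by $\int G(\cdot,p)\psi=(G\psi)(p)$. It is continuous on $\overline\Omega\setminus\{p\}$, is symmetric in its two arguments, and equals $-\pi^{-1}\ln|x-p|+O(1)$ near $p$. If $\lambda_m$ is simple, the resolvent identity gives
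\begin{equation}\label{eq:pole}
(\lambda-\lambda_m)G_\lambda(\cdot,p)\to-u_m(p)u_m\qquad\text{as }\lambda\to\lambda_m,
\end{equation}
uniformly on compact subsets of $\overline\Omega\setminus\{p\}$. We refer to this as convergence \emph{away from} $p$.

Fix an open interval $J$ of ports. The first proposition is a Runge theorem with poles in $J$.

\begin{prop}\label{prop:Runge}
Let $T\subset\overline\Omega\setminus J$ be a compact set of measure zero with $\Omega\setminus T$ connected, and let $J_0$ be dense in $J$. Then the constant $1$ is a uniform limit on $T$ of linear combinations of the functions $G(\cdot,p)$, $p\in J_0$.
\end{prop}

For distinct ports $p_1,\ldots,p_n$ and $c\in\R^n$, we set
\begin{equation}\label{eq:w}
w=\sum_{i=1}^nc_iG(\cdot,p_i),\qquad
\kappa(c)=\sum_{\mathcal T}\ \prod_{\{i,j\}\in\mathcal T}c_ic_jG(p_i,p_j),
\end{equation}
where $\mathcal T$ runs over the trees with vertex set $\{1,\ldots,n\}$. For $n=1$, $\kappa=1$. The condition $\kappa(c)\neq0$ will make an eigenvalue simple.

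\begin{prop}\label{prop:chords}
There are $p_1,\ldots,p_n\in J$ and nonzero $c_1,\ldots,c_n$, with $\kappa(c)\neq0$, such that
\begin{enumerate}
\item[1)] $w>0$ on $\pa\Omega\setminus J$;
\item[2)] the zero set of $w$ consists of $N\geq1$ disjoint smooth arcs, each with both endpoints in $J\setminus\{p_1,\ldots,p_n\}$, and $w|_J$ changes sign at each endpoint.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:Runge}]
Let $\sigma$ be a signed measure on $T$ that annihilates $G(\cdot,p)$ for all $p\in J_0$. By the Hahn--Banach theorem it is enough to show that $\int1\,d\sigma=0$. Since $G:L^2(\Omega)\to C(\overline\Omega)$ is bounded, there is $\varphi\in L^2(\Omega)$ with
\[
\int_\Omega\varphi\psi=\int_TG\psi\,d\sigma\qquad\text{for all }\psi\in L^2(\Omega).
\]
Take $\psi=(-\Delta-\lambda)\chi$, with $\chi$ smooth, supported in $(\Omega\cup J)\setminus T$ and satisfying the Neumann condition. This shows that $\varphi$ is an analytic Neumann solution on $(\Omega\cup J)\setminus T$.

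Next let $\psi$ be a small radial bump centered at $p\in J_0$. The mean value property gives $\varphi(p)=\int G(\cdot,p)\,d\sigma=0$. So $\varphi$ vanishes on $J$, and hence on the connected set $\Omega\setminus T$. Thus $\varphi=0$ almost everywhere. As $1=G(-\lambda)$, we conclude that $\int1\,d\sigma=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chords}]
For $x\in\Omega\cup J$, the function $G(x,\cdot)$ has isolated zeros on $J\setminus\{x\}$. Otherwise it would vanish identically, despite its singularity at $x$. Choosing points one at a time, we find a countable dense set $J_0\subset J$ with $G(p,p')\neq0$ for all distinct $p,p'\in J_0$.

Let $\Gamma$ be the component of $\pa\Omega$ containing $J$. Start from $\pa\Omega\setminus J$, and add one cut joining each other boundary component to $\Gamma\setminus J$. Then add finitely many slits, so that the resulting compact set $T$ comes within $(4\sqrt\lambda)^{-1}$ of every point of $\Omega$. Both $T$ and $\Omega\setminus T$ are connected. Proposition \ref{prop:Runge} gives a combination $w_0$, with poles in $J_0$, such that $w_0>\frac12$ on $T$.

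By compactness, we can enlarge the set of poles to $P=\{p_1,\ldots,p_n\}\subset J_0$ so that the functions $G(\cdot,p_i)$ have no common zero in $\overline\Omega\setminus P$. By the parametric Sard theorem, for almost every $c$, zero is a regular value of $w$ on $\Omega$ and of $w$ on $J\setminus P$. The polynomial $\kappa$ is not identically zero, because its coefficient of $c_1^{n-1}c_2\cdots c_n$ is $\prod_{j\geq2}G(p_1,p_j)$. So we can choose $c$ near the coefficient vector of $w_0$ such that zero is a regular value, all $c_i\neq0$, $\kappa(c)\neq0$, and $w>0$ on $T$.

The zero set of $w$ avoids neighborhoods of $T$ and of $P$. It is therefore a finite disjoint union of closed curves in $\Omega$ and arcs ending on $J$. Suppose there is a closed curve. The connected set $T\cup\pa\Omega$ lies on one side of it, so the other side is a disc in $\Omega\setminus T$. An innermost closed curve in this disc bounds a simply connected domain with first Dirichlet eigenvalue $\lambda$. By Makai's inequality \cite{Mak}, such a domain has inradius at least $(2\sqrt\lambda)^{-1}$. It must then meet $T$, a contradiction.

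Finally, if there were no arcs, then $w>0$ and all $c_i>0$. This is impossible, since $\int w=-\lambda^{-1}\sum c_i$.
\end{proof}

\section{Eigenfunctions after attaching thin necks}\label{sec:approx}

We use two kinds of attachment. Fix an energy level $\Lambda>0$.

\begin{defn}\label{defn:attach}
A \emph{resonator} at a port $p$, with parameters $h,a,M>0$, consists of a vertical neck of height $h$ and width $\eps a$ standing on $p$, and a square cavity of area $\eps M$ centered on top of the neck. Its \emph{resonance} is $\omega=\mu^2$, where $\mu\in(0,\pi/2h)$ solves $a\cot(\mu h)=\mu M$.

A \emph{link} between two ports is a strip of width $\eps$ around an arch made of two vertical segments and one horizontal segment, of total length $\ell$.

We always require $\Lambda h^2\leq1$ and $8\Lambda\ell^2\leq1$. We write $\Omega(\eps)$ for the Lipschitz domain obtained by adding finitely many attachments that have disjoint closures and meet $\overline\Omega$ only along their mouths.
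\end{defn}

The resonance is the first eigenvalue of a string on $(0,h)$ with $F(0)=0$, energy $a\int F'^2$ and mass $a\int F^2+MF(h)^2$. The other eigenvalues of this string are at least $(\pi/h)^2>\Lambda$. By varying $M$, we can obtain any resonance in $(0,(\pi/2h)^2)$. All estimates below are uniform for $M$ in compact subsets of $(0,\infty)$.

We say that an open set $\Omega'\supset\Omega$ is a $(\tau,\eta)$-\emph{extension} of $\Omega$ if, for all $f\in H^1(\Omega')$,
\begin{equation}\label{eq:tail}
\norm{f}^2_{L^2(\Omega'\setminus\Omega)}\leq\tau^{-1}\norm{\nabla f}^2_{L^2(\Omega'\setminus\Omega)}+\eta\norm{f}^2_{H^1(\Omega')}.
\end{equation}
The union of an increasing sequence of successive $(\tau,\eta_i)$-extensions is a $(\tau,\sum\eta_i)$-extension.

\begin{prop}\label{prop:limit}
Let $\tilde\lambda_1\leq\tilde\lambda_2\leq\cdots$ list the eigenvalues of $\Omega$ together with the resonances. As $\eps\to0$:
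\begin{enumerate}
\item[1)] $\min\{\lambda_j(\Omega(\eps)),\Lambda\}\to\min\{\tilde\lambda_j,\Lambda\}$ for each $j$.
\item[2)] If $\tilde\lambda_j<\Lambda$ is not repeated and is an eigenvalue of $\Omega$, with normalized eigenfunction $u$, then the $j$-th normalized eigenfunction of $\Omega(\eps)$ converges to $u$ away from the ports used, after a choice of sign.
\item[3)] $\Omega(\eps)$ is a $(\tau,O(\eps^{1/4}))$-extension of $\Omega$, where $\tau$ is the minimum of $\Lambda$ and the resonances.
\end{enumerate}
\end{prop}

We call the eigenfunction in 2) the \emph{continuation} of $u$. Eigenfunctions created by the resonators tend to zero on $\Omega$. The next proposition shows that their first nonzero profile can be prescribed.

\begin{prop}\label{prop:tune}
Let $\lambda\in(0,\Lambda)$ not be an eigenvalue of $\Omega$. Let $w$ be as in \eqref{eq:w}, with all $c_i\neq0$ and $\kappa(c)\neq0$, and let $h$ be small. For small $\eps$ there are resonators of height $h$ at $p_1,\ldots,p_n$, with fixed $a_i$, convergent $M_i$, and resonances tending to $\lambda$, with the following properties. The number $\lambda$ is a simple eigenvalue of $\Omega(\eps)$. Its eigenfunction $u$ can be scaled to have mean $\operatorname{sgn}c_i$ on the $i$-th cavity, and then $\eps^{-1}u\to w$ away from the $p_i$.
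\end{prop}

We also need to remove multiplicities.

\begin{lemma}\label{lem:split}
Let $\lambda<\Lambda$ be a multiple eigenvalue of $\Omega$, and let $I$ be an interval of ports. There is a resonator at a point of $I$, of arbitrarily small height and with resonance above $\Lambda$, such that for small $\eps$ the eigenvalues of $\Omega(\eps)$ converging to $\lambda$ are not all equal.
\end{lemma}

Simple eigenvalues below $\Lambda$ remain simple under this attachment. Finitely many applications therefore make any given initial part of the spectrum below $\Lambda$ simple. These three results are proved in Section \ref{sec:thin}.

\section{Counting the nodal domains}\label{sec:count}

We only need upper bounds on nodal counts. If $D$ is a nodal domain of a Neumann eigenfunction $u$ with eigenvalue $\lambda$, on any open set, then $u1_D\in H^1$ and $Q_\lambda(u1_D)=0$.

Let $v$ be an eigenfunction of $\Omega$, or the function $w$ of Proposition \ref{prop:chords}. A \emph{core} for $v$ is a compact set $K\subset\{v\neq0\}\cap\Omega$, with exactly one component in each nodal domain, such that
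\begin{equation}\label{eq:core}
\Lambda\norm{f}^2_{L^2(\Omega)}\leq\norm{\nabla f}^2_{L^2(\Omega)}\qquad\text{whenever }f\in H^1(\Omega)\text{ vanishes on }K.
\end{equation}
Cores exist, since the embedding $H^1\subset L^4$ gives \eqref{eq:core} once $\Omega\setminus K$ has small measure.

For a port $p$, let $H_p\subset\Omega$ be a small half-disc centered at $p$. We call its closed semicircle the \emph{wall}. Given finitely many ports near which $v$ has a strict sign, we can choose the half-discs and the core so that $v\neq0$ on each wall, and $K$ meets each wall and avoids each $H_p$. We do so without further comment.

\begin{lemma}\label{lem:core}
Let $K$ be a core for $v$, and let $\Omega'$ be a $(\tau,\eta)$-extension of $\Omega$ with $\tau\leq\Lambda$. Suppose that an eigenfunction $u'$ of $\Omega'$ has no zero on $K$ and has eigenvalue less than $(1-\eta)/(\tau^{-1}+\eta)$. Then every nodal domain of $u'$ meets $K$, and so $\nu(u')\leq\nu(v)$.
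\end{lemma}

In particular, for small $\eps$, continuation does not increase the nodal count of an eigenfunction whose eigenvalue lies below $\Lambda$ and below all the resonances. Links can decrease it.

\begin{lemma}\label{lem:link}
Let $u$ belong to a simple eigenvalue of $\Omega$ below $\Lambda$, and attach finitely many links. Identify two nodal domains of $u$ if they are adjacent to the two ports of a link at which $u$ has the same strict sign. For small $\eps$, the continuation of $u$ has at most as many nodal domains as there are equivalence classes.
\end{lemma}

A resonator at $p$ can create a nodal domain. We call a nodal domain \emph{confined} if it lies in the union $U$ of $H_p$ and the resonator.

\begin{lemma}\label{lem:confined}
Let $H_p$ be small and then $\eps$ be small. Let $u'$ be an eigenfunction of $\Omega(\eps)$, with eigenvalue $\lambda'<\Lambda$, that is positive on the wall.
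\begin{enumerate}
\item[1)] There is at most one confined nodal domain. If there is one, then it contains the cavity, and $u'<0$ on it and at all ports on top of the cavity.
\item[2)] There is a confined nodal domain if $\lambda'$ exceeds the resonance, or if $u'$ has negative mean on the cavity.
\end{enumerate}
\end{lemma}

Suppose that only resonators are attached, and that $u'$ has no zero on $K$ or on the walls. A nodal domain of $u'$ that is not confined either meets a wall or lies in $\Omega$. In both cases it meets $K$, in the second by \eqref{eq:core}. Thus
\begin{equation}\label{eq:dichotomy}
\text{every nodal domain of $u'$ meets $K$ or is confined.}
\end{equation}

We postpone the proofs of the three lemmas to the end of the section, and first describe the geometry of the construction. We may assume that the given segment lies on the $x_1$-axis, and that $\Omega_0$ fills the lower half of a square centered at the origin and contained in $B$. All attachments will lie in the upper half of this square. A port is \emph{exposed} if the vertical segment from it to the top of the square meets the closure of the current domain only at the port.

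Let $r\leq(10\sqrt\Lambda)^{-1}$ be smaller than half the side of the square. Suppose that two exposed ports are at horizontal distance less than $r$, and that everything attached between them lies below height $r$. They can then be joined by a link that stays below height $r$. Its length is less than $3r$, so it satisfies Definition \ref{defn:attach}. For small $\eps$, any given exposed port outside the span of the link stays exposed.

\begin{prop}\label{prop:hub}
Let $\lambda\in(0,\Lambda)$ not be an eigenvalue of $\Omega$, and let $J$ be an interval of exposed ports on the axis, of length less than $r$. Over $J$ and below height $r$, we can attach first resonators, with resonances near $\lambda$, and then links, so that the new domain has a simple eigenvalue arbitrarily near $\lambda$. Its eigenfunction has exactly two nodal domains, is positive on $\pa\Omega\setminus J$, and is negative at some exposed port in $J$. In both steps $\eps$ may be taken arbitrarily small.
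\end{prop}

\begin{proof}
Take $w$ from Proposition \ref{prop:chords}. Each of its $N$ nodal arcs separates $\Omega$. The arcs therefore form a non-crossing chord diagram on $2N$ points of $J$, whose $N+1$ faces are the nodal domains of $w$.

We first decide where the links go. Suppose at least two chords remain. Among the remaining endpoints other than the rightmost one, there are two consecutive ones $e<e'$ that belong to different chords. Join a port just left of $e$ to a port just right of $e'$. The function $w$ has the same sign at these ports. They lie in different faces of the current diagram, since its dual graph is a tree. Now erase $e$ and $e'$ and concatenate their chords. This gives a non-crossing diagram with one chord fewer, in which exactly those two faces have been merged.

After $N-1$ steps, two faces remain. The erased pairs are nested or disjoint, so the links can be drawn disjointly. No link passes over the points just left of the rightmost endpoint, and $w<0$ there.

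Apply Proposition \ref{prop:tune} to $w$, and let $u$ be the resulting eigenfunction. For small $\eps$, it has the sign of $w$ on a core, on the walls about the $p_i$, near the chosen link ports, and on $\pa\Omega\setminus J$. Its sign on the wall at $p_i$ is $\operatorname{sgn}c_i$, which is also its mean on the cavity. By Lemma \ref{lem:confined} there is no confined nodal domain. By \eqref{eq:dichotomy}, every nodal domain of $u$ contains a component of the core.

Now fix this domain and attach the links, passing above the resonators. By Lemma \ref{lem:link}, the continuation of $u$ has at most two nodal domains, and hence exactly two. The statements on signs follow from Proposition \ref{prop:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Move $\lambda$ slightly off the spectrum of $\Omega_0$, take $\Lambda>\lambda$, and apply Proposition \ref{prop:hub}.
\end{proof}

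The next proposition inserts one eigenvalue, whose eigenfunction resembles the one just below it.

\begin{prop}\label{prop:insert}
Let $2\leq m<e$, and suppose that $\lambda_1,\ldots,\lambda_e$ are simple and less than $\Lambda$. Let $p$ be an exposed port and $X\subset\overline\Omega\setminus\{p\}$ a compact set, such that $u_m,\ldots,u_e$ have no zero on $X\cup\{p\}$. There is a resonator at $p$, of arbitrarily small height and with resonance in $(\lambda_m,\lambda_{m+1})$, such that for small $\eps$ the first $e+1$ eigenvalues of $\Omega(\eps)$ are simple and less than $\Lambda$. Their eigenfunctions $u_j'$, with suitable signs, satisfy:
\begin{enumerate}
\item[1)] for $j\leq m$, $u_j'$ is the continuation of $u_j$, and $\nu(u_j')\leq\nu(u_j)$;
\item[2)] for $m\leq j\leq e$, $u_{j+1}'$ has the sign of $u_j$ on $X$, and $\nu(u_{j+1}')\leq\nu(u_j)+1$. One of its nodal domains is confined, and on top of the cavity its sign is opposite to that of $u_j(p)$.
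\end{enumerate}
\end{prop}

\begin{proof}
Fix a half-disc $H_p$ away from $X$, and cores for $u_1,\ldots,u_e$. By \eqref{eq:pole}, we can fix $\omega$ slightly above $\lambda_m$ so that $G_\omega(\cdot,p)$ has the sign of $-u_m(p)u_m$ on $X$, on the wall and on the core of $u_m$. Apply Proposition \ref{prop:tune} with $n=1$, $c_1=1$ and $\lambda=\omega$. By Proposition \ref{prop:limit}, $\omega$ is the $(m+1)$-st eigenvalue, and the other eigenfunctions in question are continuations. Lemma \ref{lem:core} gives 1).

The new eigenfunction is negative on the wall and has positive mean on the cavity. For $j>m$, the eigenvalue of the continuation of $u_j$ exceeds the resonance. In both cases Lemma \ref{lem:confined} gives exactly one confined nodal domain, of sign opposite to that on the wall. Now 2) follows from \eqref{eq:dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
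Put $\Lambda_n=n$, and choose $r_n\downarrow0$ with $r_n\leq(10\sqrt{\Lambda_{n+1}})^{-1}$ and $r_1$ small compared with the square. We construct Lipschitz domains $\Omega_1\subset\Omega_2\subset\cdots$ and indices $m_1<m_2<\cdots$ with the following properties.
\begin{enumerate}
\item[a)] The first $m_n$ eigenvalues of $\Omega_n$ are simple and less than $\Lambda_n$, and $\nu(u_{m_n})=2$.
\item[b)] There are an interval $I_n$ of exposed ports on the axis and an exposed port $z_n$ to its left, such that $u_{m_n}$ has one strict sign on $I_n$ and the opposite sign at $z_n$.
\item[c)] The horizontal range from $z_n$ to the right end of $I_n$ has length less than $r_n$, and everything attached over it lies below height $r_n$.
\end{enumerate}
Proposition \ref{prop:hub} and Lemma \ref{lem:split} give $\Omega_1$. We now describe stage $n$, which passes from $\Omega_n$ to $\Omega_{n+1}$, with $\Lambda=\Lambda_{n+1}$. We work from left to right along $I_n$ and below height $r_n$. Each attachment is made so thin that the finitely many strict signs and inequalities in use are preserved.

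\medskip\noindent\textbf{Step 1: preparing the next frequency.}
Apply Proposition \ref{prop:hub} on a subinterval of $I_n$, with $\lambda\in(\Lambda_n,\Lambda_{n+1})$. This gives an eigenfunction $v$ with two nodal domains. It is negative at an exposed port $z'$ and positive on the remaining part of $I_n$. Use Lemma \ref{lem:split} further to the right to make all eigenvalues up to that of $v$ simple, and let $e_n>m_n$ be the index of the continuation of $v$. By Lemma \ref{lem:core}, the counts of $v$ and of $u_1,\ldots,u_{m_n}$ have not increased. Only now choose $L_n\geq1$ so that
\begin{equation}\label{eq:L}
g(k)\geq e_n\qquad\text{for all }k\geq L_n.
\end{equation}

\medskip\noindent\textbf{Step 2: inserting $L_n$ eigenvalues.}
Choose a closed interval $I'\subset I_n$ further to the right, of length less than $r_{n+1}$, on which $u_{m_n},\ldots,u_{e_n}$ have no zeros. The resonators in this step stand on $I'$ and lie below height $r_{n+1}$.

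Apply Proposition \ref{prop:insert} at a port of $I'$, with $m=m_n$ and $e=e_n$. Then attach two nested links, from $z_n$ and from $z'$, to the top of the new cavity. For the new eigenfunction, the cavity has the same sign as $z_n$. For the continuation of $v$, it has the same sign as $z'$. By Lemma \ref{lem:link}, both eigenfunctions again have two nodal domains. Each eigenfunction strictly between them has gained at most one nodal domain, so by Courant's theorem it has at most $e_n$.

Let $z$ be an exposed port on top of this cavity, to the right of the links. We have arranged the following:
\begin{quote}
$(*)$ Every eigenfunction from the newest one up to the continuation of $v$ has one strict sign on the unused part of $I'$, and the opposite sign at $z$.
\end{quote}
Apply Proposition \ref{prop:insert} again further to the right, with $m$ the index of the newest eigenfunction and $e$ that of the continuation of $v$. Link $z$ to the top of the new cavity. By $(*)$, for every eigenfunction in part 2) of the proposition, this link joins the confined nodal domain to a different one of the same sign. So the new eigenfunction has two nodal domains, and no other count has increased. Property $(*)$ now holds for a port on the new cavity.

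We repeat until $L_n$ eigenvalues have been inserted, and call the result $\Omega_{n+1}$. Set $m_{n+1}=e_n+L_n$. The last instance of $(*)$ supplies $z_{n+1}$ and $I_{n+1}$, so a)--c) hold for $n+1$. Moreover, in $\Omega_{n+1}$,
\begin{equation}\label{eq:counts}
\nu(u_k)=2\quad(m_n\leq k\leq m_n+L_n),\qquad
\nu(u_k)\leq e_n\quad(m_n+L_n<k<m_{n+1}).
\end{equation}

\medskip\noindent\textbf{Step 3: passing to the limit.}
At the end of stage $n$, choose $\tau_n>\Lambda_n$ strictly between $\lambda_{m_{n+1}-1}(\Omega_{n+1})$ and $\lambda_{m_{n+1}}(\Omega_{n+1})$. For $m_n\leq k<m_{n+1}$, and also for $k<m_1$ when $n=1$, fix a core $K_k$ for $u_k$ in $\Omega_{n+1}$. All later resonances exceed $\tau_n$, so later attachments do not change these indices. By Proposition \ref{prop:limit}, we can make them so thin that the following hold for each such $k$.
\begin{itemize}
\item The $k$-th eigenvalue stays in a closed interval below $\tau_n$, and these intervals are disjoint for different $k$.
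\item The normalized $k$-th eigenfunction stays bounded away from zero on $K_k$.
\item The union $\Omega=\bigcup_n\Omega_n$ is a $(\tau_n,\eta_n)$-extension of $\Omega_{n+1}$, where $\eta_n\leq1/n$ is so small that $(1-\eta_n)/(\tau_n^{-1}+\eta_n)$ lies above these intervals.
\end{itemize}
Each attachment is subject to only finitely many such conditions, which we impose with summable tolerances.

The horizontal ranges in c) are nested and shrink to a point. Near any other point of $\pa\Omega$, the domain $\Omega$ agrees with some $\Omega_n$. By \eqref{eq:tail}, the unit ball of $H^1(\Omega)$ has $L^2$ mass at most $\tau_n^{-1}+\eta_n\to0$ outside $\Omega_{n+1}$. With Rellich's theorem on each $\Omega_{n+1}$, this proves that $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$.

Restricting test functions gives $\limsup_n\lambda_k(\Omega_n)\leq\lambda_k(\Omega)$. Conversely, along a subsequence, the first $k$ eigenfunctions of $\Omega_n$ converge weakly in $H^1(\Omega_l)$ for each $l$. They lose no mass, by the same tail estimate, so their limits are orthonormal eigenfunctions of $\Omega$. Hence $\lambda_k(\Omega_n)\to\lambda_k(\Omega)$ for every $k$, and all these eigenvalues are simple. This proves i).

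The eigenfunctions converge locally uniformly in the interior, so the $k$-th eigenfunction of $\Omega$ has no zero on $K_k$. By Lemma \ref{lem:core}, \eqref{eq:counts} holds in $\Omega$ for every $n$.

Finally, let $m_n+L_n\leq k\leq m_{n+1}+L_{n+1}$. By \eqref{eq:counts}, $\nu(u_k)\leq e_n$. An index $j\leq k$ with $\nu(u_j)\neq2$ is at most $m_{n+1}$ and lies outside $(m_n,m_n+L_n]$, so there are at most $e_n$ of them. Since $k\geq L_n$, \eqref{eq:L} gives ii) and iii).
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{lem:core}]
Let $\lambda'$ be the eigenvalue, suppose that a nodal domain $D$ misses $K$, and put $f=u'1_D$. Adding \eqref{eq:core} and \eqref{eq:tail} gives
\[
(1-\eta)\norm{f}^2_{L^2(\Omega')}\leq(\tau^{-1}+\eta)\norm{\nabla f}^2_{L^2(\Omega')}=(\tau^{-1}+\eta)\lambda'\norm{f}^2_{L^2(\Omega')},
\]
a contradiction. Each component of $K$ lies in a single nodal domain of $u'$, which gives the count.
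\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:link}]
By Proposition \ref{prop:limit} and Lemma \ref{lem:core}, every nodal domain of the continuation $u'$ meets the core $K$. Suppose that $u$ is positive at both ports of a link. Then $u'>0$ on both walls. A negative nodal domain entering the link or the two half-discs could not cross the walls, and so would miss $K$. Hence $u'\geq0$ there, and $u'>0$ by the strong maximum principle. The two walls, and the components of $K$ that meet them, therefore lie in one nodal domain.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:confined}]
Let $D$ be confined, and let $f$ be the multiple of $|u'|1_D$ with $\norm{f}_{L^2}^2=\eps$. Then $\norm{\nabla f}_{L^2}^2\leq\Lambda\eps$. Let $F(s)$ be the mean of $f$ across the neck at height $s$, and $y$ its mean on the cavity. We have $a\int F'^2\leq\Lambda$. The trace estimates \eqref{eq:trace} below give $F(0)=o(1)$ and $F(h)=y+o(1)$.

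Since $f$ vanishes on the wall, its mass in $H_p$ is at most $\eps/4$ if $H_p$ is small. Subtract from $F$ the affine function with the same end values, and use $\Lambda h^2\leq1$. By Poincar\'e's inequality, the mass of $f$ in the resonator is at most $\eps(2\pi^{-2}+Cy^2+o(1))$. Consequently $y\geq c>0$. Because $\int F'^2$ is bounded, there is $\delta>0$ such that
\begin{equation}\label{eq:F}
F\geq c/2\quad\text{on }[h-\delta,h].
\end{equation}
The constants $c$ and $\delta$ do not depend on $\eps$ or on $D$.

At some height $s\in(h-\delta,h)$, the integral of $|\pa_{x_1}f|^2$ across the neck is at most $\Lambda\eps/\delta$. The oscillation of $f$ on that cross-section is then $O(\eps)$, so the whole cross-section lies in $D$. Any other nodal domain meeting the region above it would be confined and would have mean zero at height $s$, contrary to \eqref{eq:F}. By the strong maximum principle and reflection, $u'$ has the strict sign of $D$ throughout that region and at the ports on top of the cavity. Thus every confined nodal domain contains the cavity, and there is at most one.

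If there is no negative confined nodal domain, then $u'\geq0$ in $U$, and so $u'>0$ in $U$. In that case $U$ lies in the nodal domain of the wall, and no nodal domain is confined. This completes 1), and also proves 2) when the cavity mean is negative.

For the other case of 2), suppose that $u'>0$ in $U$. Let $\Phi$ be the ground state of the string, extended by its end value to the cavity and by zero elsewhere. Its Rayleigh quotient is the resonance $\omega$. Testing the equation for $u'$ with $\Phi^2/(u'+t)$ and letting $t\downarrow0$ gives $\lambda'\int\Phi^2\leq\int|\nabla\Phi|^2$. Hence $\lambda'\leq\omega$.
\end{proof}

\section{Thin neck estimates}\label{sec:thin}

Write $\norm{\cdot}_1$ for the norm of $H^1(\Omega(\eps))$. For $f\in H^1(\Omega(\eps))$ and a resonator $R$, let $F(s)$ be the mean of $f$ across the neck at height $s$, and $y$ its mean on the cavity. The trace of $H^1$ lies in $L^4$ of the boundary. Applying this on $\Omega$ and on the rescaled cavity gives
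\begin{equation}\label{eq:trace}
|F(0)|+|F(h)-y|\leq C\eps^{-1/4}\norm{f}_1.
\end{equation}
Set $\tilde F=F-F(0)$. By \eqref{eq:trace} and Poincar\'e's inequality on the cross-sections and the cavity,
\begin{equation}\label{eq:string}
\norm{f}^2_{L^2(R)}=\eps\Big(a\int_0^h\tilde F^2+M\tilde F(h)^2\Big)+O(\eps^{1/4})\norm{f}_1^2,\qquad
\eps a\int_0^h\tilde F'^2\leq\norm{\nabla f}^2_{L^2(R)}.
\end{equation}
A link $L$ is a union of parallel arches of length at most $2\ell$. Integrating along them from one mouth gives
\begin{equation}\label{eq:arch}
\norm{f}^2_{L^2(L)}\leq8\ell^2\norm{\nabla f}^2_{L^2(L)}+C\eps^{1/2}\norm{f}_1^2.
\end{equation}

We also need to extend functions $\varphi\in H^1(\Omega)$ that are smooth near the ports in use. First cut off $\varphi-\varphi(p)$ within distance $C\eps$ of each port $p$, so that $\varphi$ becomes constant on each mouth. This changes it by $O(\eps)$ in $H^1(\Omega)$. Then extend it to the attachments with bounded gradient, taking it to be zero on the cavities. The result $E\varphi$ satisfies
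\begin{equation}\label{eq:E}
Q_\lambda^{\Omega(\eps)}(E\varphi,f)=Q_\lambda^\Omega(\varphi,f)+O(\eps^{1/2})\norm{f}_1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Part 3) follows from \eqref{eq:string} and \eqref{eq:arch}.

For 1), consider the decoupled problem formed by $\Omega$ and the strings. In the span of the first $j$ eigenfunctions of $\Omega(\eps)$, there is $f\neq0$ such that $f|_\Omega$, together with the functions $\eps^{1/2}\tilde F$, is orthogonal to the first $j-1$ decoupled eigenfunctions. By \eqref{eq:string} and \eqref{eq:arch},
\[
\min\{\tilde\lambda_j,\Lambda\}\norm{f}^2_{L^2}\leq\norm{\nabla f}^2_{L^2}+O(\eps^{1/4})\norm{f}_1^2.
\]
This is the lower bound. For the upper bound, use as test functions the extensions $Eu_i$ and the string ground states $\eps^{-1/2}\Phi$. Their mass and energy matrices converge to those of the decoupled problem.

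For 2), \eqref{eq:E} shows that $Eu$ is a quasimode with error $O(\eps^{1/2})$. By 1), only one eigenvalue lies near $\tilde\lambda_j$, so $Eu$ is close in $L^2$ to its eigenfunction. The local estimates recalled in Section \ref{sec:Green} give uniform convergence away from the ports.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tune}]
Let $\mu=\sqrt\lambda$, and put
\[
a_i=\frac{|c_i|\sin\mu h}{\mu},\qquad M_i^0=\frac{a_i\cot\mu h}{\mu},\qquad d_i=\lambda(M_i^0-M_i).
\]
The $i$-th resonance equals $\lambda$ when $M_i=M_i^0$. We let the $M_i$ vary in the box $|M_i-M_i^0|\leq\eps^{1/4}$. Write $y_i(f)$ for the mean of $f$ on the $i$-th cavity, and $H_0=\{f:y_i(f)=0\text{ for all }i\}$.

The proof of Proposition \ref{prop:limit} applies to the eigenvalue problem on $H_0$, with each string now fixed at both ends. These strings have no eigenvalue below $\Lambda$. So the spectrum on $H_0$ stays away from $\lambda$, and $Q_\lambda$ is invertible on $H_0$, uniformly in $\eps$ and the $M_i$. There is therefore a unique $f^i$ with $y_j(f^i)=\delta_{ij}$ and $Q_\lambda(f^i,\varphi)=0$ for all $\varphi\in H_0$. With $S_{ij}=Q_\lambda(f^i,f^j)$, we have
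\begin{equation}\label{eq:S}
Q_\lambda(f^i,\varphi)=\sum_jS_{ij}\,y_j(\varphi)\qquad\text{for all }\varphi\in H^1(\Omega(\eps)).
\end{equation}
The eigenspace of $\lambda$ is thus $\{\sum t_if^i:St=0\}$.

\medskip\noindent\textbf{Step 1: tuning.}
Let $\Phi_i$ equal $\sin(\mu s)/\sin(\mu h)$ on the $i$-th neck, $1$ on its cavity, and $0$ elsewhere. If $F$ denotes the cross-sectional mean of $\varphi$ in that neck, integration by parts gives
\begin{equation}\label{eq:Phi}
Q_\lambda(\Phi_i,\varphi)=\eps\Big[d_i\,y_i(\varphi)-|c_i|F(0)+\lambda M_i^0\big(F(h)-y_i(\varphi)\big)\Big].
\end{equation}
For $\varphi\in H_0$ this is $O(\eps^{3/4})\norm{\varphi}_1$, by \eqref{eq:trace}. Hence $\norm{f^i-\Phi_i}_1=O(\eps^{3/4})$, and
\[
S_{ij}=Q_\lambda(\Phi_i,\Phi_j)+Q_\lambda(f^i-\Phi_i,\Phi_j)=\eps d_i\delta_{ij}+O(\eps^{3/2}).
\]
Let $t_i=\operatorname{sgn}c_i$. Then $(St)_i$ has opposite signs on the two faces $M_i=M_i^0\pm\eps^{1/4}$ of the box. For fixed $\eps$, $S$ is continuous in the $M_i$, because nearby domains are related by bi-Lipschitz maps close to the identity. The Poincar\'e--Miranda theorem gives a point of the box at which $St=0$. We fix it, and set $u=\sum t_if^i$.

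\medskip\noindent\textbf{Step 2: the profile on $\Omega$.}
Let $\psi\in L^2(\Omega)$ vanish on a fixed neighborhood of the $p_i$, and put $\varphi=G\psi$. Near the $p_i$, the function $\varphi$ is smooth, with bounds proportional to $\norm{\psi}_{L^2}$. Since $E\varphi\in H_0$, \eqref{eq:E} and \eqref{eq:Phi} give
\[
0=Q_\lambda(\Phi_i,E\varphi)+Q_\lambda(f^i-\Phi_i,E\varphi)=-\eps|c_i|\varphi(p_i)+\int_\Omega f^i\psi+O(\eps^{5/4})\norm{\psi}_{L^2}.
\]
So $\eps^{-1}f^i\to|c_i|G(\cdot,p_i)$ in $L^2$ outside any neighborhood of the ports. By elliptic estimates, the convergence is uniform away from the ports, and holds in $C^1$ on small half-annuli about them. In particular, $\eps^{-1}u\to w$.

\medskip\noindent\textbf{Step 3: simplicity.}
Let $i\neq j$. Take a cutoff $\chi$ that equals $1$ on the $j$-th resonator and near $p_j$, and vanishes on the rest of $\Omega(\eps)$ outside a small half-disc about $p_j$. By \eqref{eq:S},
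\[
S_{ij}=Q_\lambda(f^i,\chi f^j)-Q_\lambda(f^j,\chi f^i)=\int_\Omega\nabla\chi\cdot(f^j\nabla f^i-f^i\nabla f^j).
\]
Step 2 and Green's identity give $\eps^{-2}S_{ij}\to-|c_i||c_j|G(p_i,p_j)$. The matrix $(\eps^{-2}t_it_jS_{ij})$ has zero row sums, because $St=0$. It therefore converges to the Laplacian of the complete graph with edge weights $c_ic_jG(p_i,p_j)$. By Kirchhoff's matrix-tree theorem, the principal minors of order $n-1$ of this Laplacian equal $\kappa(c)\neq0$. Hence $S$ has rank $n-1$ for small $\eps$, and $\lambda$ is simple.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Let $\lambda=\lambda_m>\lambda_{m-1}$. Choose an eigenfunction $f$ for $\lambda$ and a point $p\in I$ with $f(p)\neq0$. Since $\lambda$ is multiple, it also has a normalized eigenfunction $f_0$ with $f_0(p)=0$. Attach a resonator at $p$, with $M$ so small that its resonance exceeds $\Lambda$. Define $E'\varphi$ like $E\varphi$, but equal to the constant $\varphi(p)$ on the whole resonator.

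For $\varphi$ in the span of $u_1,\ldots,u_{m-1},f$, we have
\[
Q_\lambda(E'\varphi)=Q_\lambda^\Omega(\varphi)-\eps\lambda(ah+M)\varphi(p)^2+O(\eps^2)\norm{\varphi}^2_{L^2}\leq-c\eps\norm{\varphi}^2_{L^2}.
\]
By the min-max principle, $\lambda_m(\Omega(\eps))\leq\lambda-c'\eps$.

On the other hand, $E'f_0$ vanishes on the resonator. So $Q_\lambda(E'f_0,\varphi)=O(\eps)\norm{\varphi}_1$ for all $\varphi$, and $Q_\lambda(E'f_0)=O(\eps^2)$. Expand $E'f_0$ in eigenfunctions of $\Omega(\eps)$. The part belonging to eigenvalues that do not converge to $\lambda$ has $H^1$ norm $O(\eps)$, and so contributes $O(\eps^2)$ to $Q_\lambda(E'f_0)$. The remaining part has $L^2$ norm tending to $1$. Hence one of the eigenvalues converging to $\lambda$ is at least $\lambda-C\eps^2$, and it differs from $\lambda_m(\Omega(\eps))$ for small $\eps$.
\end{proof}

\end{document}
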